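\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{A short proof of the Estivalez--Moura multiplicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estivalez and Moura expressed the multiplicities in the $\widehat{\mathfrak{sl}}_{n+1}$-module $V(\Lambda_0)\otimes V(\Lambda_i)$, and hence the numbers of Misra--Wilson tableaux, as numbers of multipartitions. Their proof takes limits of multiplicities in Demazure flags. We show that, once the number of rows is recorded, both sides of the tableau identity satisfy the Rogers--Selberg recursion. One involution then identifies the tableau count with the multiplicity. The only representation theory used is the Weyl--Kac formula and complete reducibility.
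\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Fix $n\ge1$ and put $N=n+1$. Congruences of integers are modulo $N$. Let $\Lambda_x,\alpha_x,h_x,s_x$ be the fundamental weights, simple roots, simple coroots and simple reflections of $\widehat{\mathfrak{sl}}_N$, with indices modulo $N$. Put $\delta=\alpha_0+\dots+\alpha_n$ and write $\Lambda_x=\Lambda_0+\omega_x$. Here $\omega_r=(1^r,0^{N-r})$, for $0\le r\le n$, lies in the finite weight lattice
\[
P=\Z^N/\Z(1,\dots,1),\qquad \|v\|^2=\sum_r v_r^2-\frac1N\Big(\sum_r v_r\Big)^2 .
\]
The root lattice $Q\subset P$ is the image of the vectors of sum zero. We represent a dominant weight $\mu\in P^+$ by integers $\mu_1\ge\dots\ge\mu_n\ge\mu_N=0$, and set
\[
b_r(\mu)=\Big\lfloor\frac{\mu_r-\mu_{r+1}}2\Big\rfloor\qquad(1\le r\le n).
\]
For $b\in\Z_{\ge0}^n$, let $\rho_b(m)$ count the $n$-tuples of partitions of total size $m$ whose $r$th member has all parts at most $b_r$. Thus $\rho_b(m)=0$ for $m\notin\Z_{\ge0}$, and
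\[
\sum_{m\ge0}\rho_b(m)q^m=\prod_{r=1}^n\frac1{(q)_{b_r}},\qquad (q)_a=(1-q)(1-q^2)\cdots(1-q^a).
\]

Write a partition as $\lambda=(c_1^{g_1},\dots,c_z^{g_z})$ with $c_1>\dots>c_z>0$ and $g_t\ge1$. Put $R_t=g_1+\dots+g_t$ and $R_0=0$. For $i\in\Z$, let $\M_i$ consist of the partitions, including the empty one, such that
\begin{equation}\label{MW}
g_t\le n\quad\text{and}\quad i+c_t\equiv R_{t-1}+R_t\qquad(1\le t\le z).
\end{equation}
These are the shapes of the Misra--Wilson tableaux of charge $i$ \cite[Lemma 2.3]{MW}, and each such tableau is determined by its shape. When $i$ is fixed, the box in row $r$ and column $c$ has \emph{content} $i+c-r$, and
\[
\wt\lambda=\Lambda_i-\sum_{(r,c)\in\lambda}\alpha_{i+c-r}.
\]

\begin{theorem}[Estivalez--Moura; first equality Misra--Wilson]\label{main}
Let $i,j,k\in\{0,\dots,n\}$ with $j+k\equiv i$, and let $\xi=\Lambda_j+\Lambda_k-D\delta$ with $D\in\mathbb C$. Put
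\begin{gather*}
\Gamma=P^+\cap\big(\mathfrak S_N(\omega_j+\omega_k)+2Q\big),\\
f(\mu)=D+\tfrac12\|\omega_i\|^2-\tfrac14\|\omega_j+\omega_k\|^2-\tfrac14\|\mu\|^2 .
\end{gather*}
Then
\[
[V(\Lambda_0)\otimes V(\Lambda_i):V(\xi)]
=\#\{\lambda\in\M_i:\Lambda_0+\wt\lambda=\xi\}
=\sum_{\mu\in\Gamma}\rho_{b(\mu)}(f(\mu)).
\]
No other irreducible module occurs in the tensor product.
\end{theorem}

This contains both the main representation-theoretic result and the main combinatorial result of \cite{EM}, namely Theorems 3.5.2 and 2.3.3 there. Section~\ref{dict} matches the notation.

\subsection*{Earlier work}
The only proof of the multipartition formula that I know is the one in \cite{EM}. It starts from the theorem of Jakeli\'c and Moura \cite{JM} relating tensor product multiplicities to Demazure flags. It uses a normal form for affine reduced words \cite{AH} to obtain a limit, and evaluates the limit with the level-two flag multiplicities of Biswal, Chari, Shereen and Wand \cite{BCSW}. The tableau identity also needs an orbit computation adapted from \cite{KR} and the theorem of Misra and Wilson \cite{MW}, which rests on crystal bases.

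A different positive formula for the same multiplicities, of the type found by Lepowsky and Primc \cite{LP}, was proved by Foda, Okado and Warnaar \cite{FOW}; see also \cite[\S2]{FLOTW}. They start from the crystal description in \cite{JMMO} and obtain congruences of the form \eqref{MW}. They then count the diagrams by an algorithm that reduces each one to a ``parent'' diagram.

\subsection*{What is new}
We give a proof of Theorem~\ref{main} that uses none of these results. The second equality needs no representation theory. The first needs only the Weyl--Kac formula and complete reducibility. There are no Demazure modules, crystals or limits. (The auxiliary results of \cite{EM} in higher level are bypassed, not reproved.)

The key is the following refinement by number of rows, which is not in \cite{EM}. Say that $\mu\in\Z^n$ has \emph{type} $(\ell,d)$ if $\sum_r\lfloor\mu_r/2\rfloor=\ell$ and exactly $d$ entries of $\mu$ are odd.

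\begin{theorem}\label{rows}
For $\ell\ge0$ and $0\le d\le n$,
\[
\sum_{\substack{\lambda\in\M_{2\ell+d}\\ \lambda\text{ has }\ell\text{ rows}}}q^{(|\lambda|+\ell(\ell+d))/N}
=\sum_{\substack{\mu\in P^+\\ \mu\text{ of type }(\ell,d)}}\ \prod_{r=1}^n\frac{q^{\lfloor\mu_r^2/4\rfloor}}{(q)_{b_r(\mu)}} .
\]
\end{theorem}

The methods are classical. The recursion \eqref{RS} below is that of Rogers and Selberg, and deleting a first column is the device used in Andrews's proof of Gordon's theorem \cite[Chapter 7]{An}. We encode partitions by Maya diagrams, as in \cite{DJKMO}. The cancellation in Section~\ref{mult} follows the pattern of Littelmann \cite{Li} and Stembridge \cite{St}.

\section{Proof of Theorem~\ref{rows}}

Call the left side $A_{\ell,d}$ and the right side $B_{\ell,d}$. Set both equal to $0$ when $\ell<0$ or $d=N$. We show that both satisfy
\begin{equation}\label{RS}
Z_{0,d}=1,\qquad Z_{\ell,d}=Z_{\ell,d+1}+q^\ell Z_{\ell-d',d'}
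\qquad(\ell\ge1,\ 0\le d\le n,\ d'=n-d).
\end{equation}
This suffices. Indeed, summing over $d$ gives
\[
(1-q^\ell)Z_{\ell,0}=q^\ell\sum_{d'=1}^nZ_{\ell-d',d'}.
\]
So the values for smaller $\ell$ determine $Z_{\ell,0}$, and then \eqref{RS} determines $Z_{\ell,1},\dots,Z_{\ell,n}$.

For $\ell=0$ the only terms are $\lambda=\varnothing$ and $\mu=(1^d,0^{n-d})$, and each contributes $1$. Now let $\ell\ge1$.

\subsection*{The left side}
Deleting the first column is a bijection $\lambda\mapsto\lambda^-$ from partitions with $\ell$ rows to partitions with at most $\ell$ rows. If $\lambda$ has $g$ parts equal to $1$, then $\lambda^-$ has $\ell-g$ rows.

Take $i=2\ell+d$ in \eqref{MW}. The conditions on the parts greater than $1$ say exactly that $\lambda^-\in\M_{2\ell+d+1}$. If $g>0$, the remaining condition is $g\le n$ and $2\ell+d+1\equiv2\ell-g$, which means $g=d'$. So the allowed values of $g$ are $0$ and $d'$. Moreover,
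\[
|\lambda|+\ell(\ell+d)=|\lambda^-|+\ell(\ell+d+1)=|\lambda^-|+(\ell-d')\ell+N\ell .
\]
Since $2\ell+d+1\equiv2(\ell-d')+d'$, the case $g=d'$ contributes $q^\ell A_{\ell-d',d'}$. The case $g=0$ is distinct from it only when $d<n$, and then contributes $A_{\ell,d+1}$. This is \eqref{RS}.

\subsection*{The right side}
Put $1/(q)_a=0$ for $a<0$, so that
\begin{equation}\label{poch}
\frac1{(q)_{a-1}}=\frac{1-q^a}{(q)_a}\qquad(a\in\Z).
\end{equation}
The summand $G(\mu)=\prod_r q^{\lfloor\mu_r^2/4\rfloor}/(q)_{b_r(\mu)}$ now makes sense for every $\mu\in\Z^n$, with $\mu_N=0$, and it vanishes outside $P^+$. We may therefore sum over all integer vectors of a given type.

Write $\mu=2u+1_K$, where $u\in\Z^n$ and $K\subseteq\{1,\dots,n\}$ is the set of positions of the odd entries. Put $x_r=q^{u_r}$ for $1\le r\le n$, and $x_0=0$. Passing from $2u$ to $\mu$ multiplies the numerator of $G$ by $\prod_{r\in K}x_r$. It lowers $b_{r-1}$ by one when $r\ge2$, $r\in K$ and $r-1\notin K$, and leaves the other $b$'s unchanged. By \eqref{poch}, each such drop gives a factor $1-x_{r-1}/x_r$. Hence
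\[
G(2u+1_K)=G(2u)\,\phi(K),\qquad
\phi(K)=\prod_{\substack{r\in K\\ r-1\in K}}x_r\prod_{\substack{r\in K\\ r-1\notin K}}(x_r-x_{r-1}).
\]
Let $S_m^d$ be the sum of $\phi(K)$ over the $d$-element subsets of $\{1,\dots,m\}$. Then $B_{\ell,d}=\sum_{|u|=\ell}G(2u)S_n^d$, where $|u|=\sum_r u_r$. We claim that
\begin{equation}\label{tel}
S_m^{d+1}=x_mS_{m-1}^d\qquad(1\le m\le n,\ d\ge0).
\end{equation}
This is clear for $m=1$. For $m\ge2$, separating the subsets that contain $m$ gives
\[
S_m^{d+1}=S_{m-1}^{d+1}+x_mS_{m-1}^d-x_{m-1}S_{m-2}^d,
\]
and the first and last terms cancel by induction.

Now put $\mu^-=(\mu_1-1,\dots,\mu_n-1)$. The map $\mu\mapsto\mu^-$ is a bijection from the vectors of type $(\ell,d)$ to those of type $(\ell-d',d')$. It divides the numerator of $G$ by $q^\ell$, because $\lfloor a^2/4\rfloor-\lfloor(a-1)^2/4\rfloor=\lfloor a/2\rfloor$. It fixes $b_1,\dots,b_{n-1}$. It fixes $b_n=u_n$ if $n\in K$, and lowers it by one otherwise. So, by \eqref{poch},
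\[
G(\mu)-q^\ell G(\mu^-)=\begin{cases}0,&n\in K,\\ x_nG(\mu),&n\notin K.\end{cases}
\]
Summing over $\mu$ and using \eqref{tel}, we obtain
\[
B_{\ell,d}-q^\ell B_{\ell-d',d'}
=\sum_{|u|=\ell}G(2u)\,x_nS_{n-1}^d
=\sum_{|u|=\ell}G(2u)\,S_n^{d+1}=B_{\ell,d+1}.
\]
This is \eqref{RS}, and Theorem~\ref{rows} is proved. \qed

\begin{remark}
Iterating \eqref{tel} gives $S_n^d=x_{n-d+1}\cdots x_n$. Therefore
\[
B_{\ell,d}=\sum_{|u|=\ell}\frac{q^{u_1^2+\dots+u_n^2+u_{n-d+1}+\dots+u_n}}{(q)_{u_1-u_2}\cdots(q)_{u_{n-1}-u_n}(q)_{u_n}} .
\]
Thus the terms of the Estivalez--Moura sum group together into the terms of the Andrews--Gordon series \cite[Chapter 7]{An}.
\end{remark}

\section{The second equality of Theorem~\ref{main}}

We sort the tableaux by number of rows and the weights $\mu$ by type, and then read off a coefficient in Theorem~\ref{rows}. Below, $\{a,b\}$ denotes an unordered pair whose entries may coincide.

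\subsection*{The weight of a partition}
For any partition $\lambda$, padded with zeros, put
\[
X=\{i+\lambda_r-r:r\ge1\},\qquad \sigma_\lambda(x)=1_X(x-1)-1_X(x).
\]
Adding a box of content $x$ replaces $x-1$ by $x$ in $X$. So $\sigma_\lambda(x)$ is $1$ if $\lambda$ has an addable box of content $x$, is $-1$ if it has a removable one, and is $0$ otherwise. If $\lambda$ has $\ell$ rows, then modulo $\mathbb C\delta$,
\begin{equation}\label{corners}
\wt\lambda\equiv\sum_{x\in\Z}\sigma_\lambda(x)\Lambda_x
=\sum_{t=1}^z\big(\Lambda_{i+c_t-R_{t-1}}-\Lambda_{i+c_t-R_t}\big)+\Lambda_{i-\ell}.
\end{equation}
The congruence holds for $\lambda=\varnothing$, and adding a box of content $x$ changes the middle sum by $\Lambda_{x-1}-2\Lambda_x+\Lambda_{x+1}\equiv-\alpha_x$. The last expression lists the addable and removable boxes in order of decreasing content.

For $\lambda\in\M_i$ the $t$th bracket equals $\Lambda_{R_t}-\Lambda_{R_{t-1}}$. Hence, as in \cite[Lemma 2.4]{MW},
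\begin{equation}\label{top}
\Lambda_0+\wt\lambda\equiv\Lambda_\ell+\Lambda_{i-\ell}\pmod{\mathbb C\delta}.
\end{equation}
To fix the multiple of $\delta$, take heights, that is, sums of coefficients in the simple roots. The heights of $\Lambda_i-\wt\lambda$, $\delta$ and $\omega_r$ are $|\lambda|$, $N$ and $r(N-r)/2=N\|\omega_r\|^2/2$. So for $\lambda\in\M_i$ we have $\Lambda_0+\wt\lambda=\xi$ if and only if
\begin{equation}\label{size}
\{\ell,i-\ell\}\equiv\{j,k\}\quad\text{and}\quad
\frac{|\lambda|}N=H:=D+\tfrac12\big(\|\omega_i\|^2-\|\omega_j\|^2-\|\omega_k\|^2\big).
\end{equation}

\subsection*{The set $\Gamma$}
For $v\in\Z^N$, let $\kappa(v)$ be the pair of residues
\[
\kappa(v)=\Big\{\sum_r\lfloor v_r/2\rfloor,\ \sum_r\lceil v_r/2\rceil\Big\}\pmod N.
\]
Adding $(1,\dots,1)$ interchanges the two residues, so $\kappa$ is defined on $P$. If $\mu\in P^+$ has type $(\ell,d)$, then $\kappa(\mu)\equiv\{\ell,\ell+d\}$. We claim that
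\begin{equation}\label{orbit}
\mu\in\Gamma\iff\kappa(\mu)\equiv\{j,k\}.
\end{equation}
The forward implication holds because $\kappa(\omega_j+\omega_k)\equiv\{j,k\}$ and $\kappa$ is invariant under permutations and under translation by $2Q$. For the converse, index the unit vectors $\varepsilon_r$ modulo $N$. The vector
\[
2(\varepsilon_1+\dots+\varepsilon_\ell)+\varepsilon_{\ell+1}+\dots+\varepsilon_{\ell+d}
\]
represents $\omega_\ell+\omega_{\ell+d}=\omega_j+\omega_k$. It has the same sum and the same number of odd entries as $\mu$. So some permutation of it differs from $\mu$ by twice an integer vector of sum zero, as required.

\subsection*{Extracting the coefficient}
Take $\ell\ge0$ with $\{\ell,i-\ell\}\equiv\{j,k\}$, and define $d\in\{0,\dots,n\}$ by $2\ell+d\equiv i$. By \eqref{orbit} and $j+k\equiv i$, the set $\Gamma$ consists exactly of the $\mu\in P^+$ whose type arises in this way.

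By \eqref{size}, the number of $\lambda\in\M_i$ with $\ell$ rows and $\Lambda_0+\wt\lambda=\xi$ is the coefficient of $q^{H+\ell(\ell+d)/N}$ in $A_{\ell,d}$. By Theorem~\ref{rows}, it equals
\begin{equation}\label{coef}
\sum_{\substack{\mu\in P^+\\ \mu\text{ of type }(\ell,d)}}
\rho_{b(\mu)}\Big(H+\frac{\ell(\ell+d)}N-\sum_r\lfloor\mu_r^2/4\rfloor\Big).
\end{equation}
Here $\sum_r\mu_r=2\ell+d$ and $\sum_r\mu_r^2=4\sum_r\lfloor\mu_r^2/4\rfloor+d$. Also $\|\omega_j-\omega_k\|^2=\|\omega_{\ell+d}-\omega_\ell\|^2=d-d^2/N$. So the argument of $\rho_{b(\mu)}$ is
\[
H+\tfrac14\|\omega_j-\omega_k\|^2-\tfrac14\|\mu\|^2,
\]
which equals $f(\mu)$ by the parallelogram law. Summing \eqref{coef} over $\ell$ proves the second equality of Theorem~\ref{main}. \qed

\begin{example}
Take $n=2$, $i=1$ and $\xi=2\Lambda_2-6\delta$, as in \cite{EM}. The weights $\mu=(2,2)$ and $(4,0)$ have $\ell=2$ and contribute $1+2$. This matches the two-row shapes $(15,2)$, $(12,5)$ and $(9,8)$. The weight $(6,4)$ has $\ell=5$ and contributes $2$. This matches the five-row shapes $(9,3^2,1^2)$ and $(6,5,4,1^2)$.
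\end{example}

\section{The first equality of Theorem~\ref{main}}\label{mult}

Let $\widehat W$ be the affine Weyl group. Put $\hat\rho=\Lambda_0+\dots+\Lambda_n$ and $J(\beta)=\sum_{w\in\widehat W}\sgn(w)e^{w\beta}$. We use two standard facts \cite[Theorem 10.4 and Corollary 10.7]{Kac}. First,
\[
\ch V(\Lambda)=J(\Lambda+\hat\rho)/J(\hat\rho)
\]
for every dominant integral weight $\Lambda$. Second, a tensor product of two such modules is a direct sum of such modules. Its multiplicities can therefore be read from its character.

Let $F=\sum_\lambda e^{\wt\lambda}$, summed over \emph{all} partitions.

\subsection*{An involution}
For $y\in\Z$ and $Y\subseteq y+N\Z$, form $\lambda^Y$ by adding every addable box of $\lambda$, and removing every removable box, whose content lies in $Y$. On the set $X$ this interchanges $x-1$ and $x$ for each $x\in Y$. These pairs are disjoint because $N\ge2$. So $\lambda\mapsto\lambda^Y$ is an involution, and
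\begin{equation}\label{toggle}
\wt\lambda^Y=\wt\lambda-\Big(\sum_{x\in Y}\sigma_\lambda(x)\Big)\alpha_y .
\end{equation}
For $Y=y+N\Z$ the right side is $s_y(\wt\lambda)$, by \eqref{corners}. Hence $F$ is $\widehat W$-invariant. For dominant integral $\Lambda$ it follows that
\begin{equation}\label{alt}
J(\Lambda+\hat\rho)\,F=\sum_\lambda J(\Lambda+\hat\rho+\wt\lambda).
\end{equation}
Each exponential occurs only finitely often when the left side is expanded. The right side has the same terms, reindexed for each $w$, so we may cancel terms freely.

Put $\pi_y=\Lambda+\sum_{x\ge y}\sigma_\lambda(x)\Lambda_x$, and call $\lambda$ \emph{$\Lambda$-good} if every $\pi_y$ is dominant. Suppose that $\lambda$ is not $\Lambda$-good, and take the largest $y$ for which $\pi_y$ is not dominant. Then $\pi_y(h_y)=-1$. Let $Y=\{y-N,y-2N,\dots\}$.

Passing to $\lambda^Y$ changes $X$ only at integers $\le y-2$, so it preserves $\sigma_\lambda(x)$ for $x\ge y$. Thus $\lambda^Y$ is not $\Lambda$-good either, and it has the same $y$. This defines an involution on the partitions that are not $\Lambda$-good. By \eqref{corners},
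\[
(\Lambda+\hat\rho+\wt\lambda)(h_y)=\pi_y(h_y)+1+\sum_{x\in Y}\sigma_\lambda(x)=\sum_{x\in Y}\sigma_\lambda(x).
\]
So by \eqref{toggle} the involution applies $s_y$ to $\Lambda+\hat\rho+\wt\lambda$. It therefore negates the corresponding term of \eqref{alt}; in particular, its fixed points contribute zero. Cancelling these terms and dividing by $J(\hat\rho)$ gives
\begin{equation}\label{good}
\ch V(\Lambda)\cdot F=\sum_{\lambda\ \Lambda\text{-good}}\ch V(\Lambda+\wt\lambda).
\end{equation}

\subsection*{The good partitions for $\Lambda=0$ and $\Lambda=\Lambda_0$}
The weights $\pi_y$ are obtained from $\Lambda$ by adding the terms on the right of \eqref{corners} in order. For $\Lambda=0$ they are all dominant exactly when every bracket vanishes, that is, when every $g_t\equiv0$.

For $\Lambda=\Lambda_0$, suppose the running sum before the $t$th bracket is $\Lambda_{R_{t-1}}$, as it is for $t=1$. After that bracket it is
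\[
\Lambda_{R_{t-1}}+\Lambda_{i+c_t-R_{t-1}}-\Lambda_{i+c_t-R_t}.
\]
This is dominant exactly when the last term cancels one of the first two, that is, when
\begin{equation}\label{either}
g_t\equiv0\quad\text{or}\quad i+c_t\equiv R_{t-1}+R_t .
\end{equation}
In both cases the new sum is $\Lambda_{R_t}$. By induction, $\lambda$ is $\Lambda_0$-good exactly when \eqref{either} holds for every $t$.

Every partition arises uniquely from one with all $g_t\le n$ by inserting blocks of $N$ equal rows. Inserting a block $(c^N)$ subtracts $c\delta$ from the weight and moves the rows below it down by $N$, which does not affect our congruences. So the $0$-good partitions are those arising from $\varnothing$, and the $\Lambda_0$-good partitions are those arising from $\M_i$. With $E=\prod_{c\ge1}(1-e^{-c\delta})^{-1}$, the two cases of \eqref{good} read
\[
F=E\cdot\ch V(\Lambda_i),\qquad
\ch V(\Lambda_0)\cdot F=E\sum_{\lambda\in\M_i}\ch V(\Lambda_0+\wt\lambda).
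\]
Cancelling $E$ gives
\[
V(\Lambda_0)\otimes V(\Lambda_i)\cong\bigoplus_{\lambda\in\M_i}V(\Lambda_0+\wt\lambda).
\]
This is the first equality of Theorem~\ref{main}, and the final assertion follows from \eqref{top}. \qed

\section{Comparison with the notation of Estivalez and Moura}\label{dict}

\subsection*{Their Theorem 3.5.2}
The set $\Gamma_\xi$ of \cite{EM} consists of the $\mu\in P^+$ for which $2\Lambda_0+w_\circ\mu$ lies in $\widehat W\xi$ modulo $\mathbb C\delta$, where $w_\circ$ reverses coordinates. On the finite parts of level-two weights, $\widehat W$ acts by permutations and by translations in $2Q$. So $\Gamma_\xi=\Gamma$. Their $f_{i,\xi}$ is our $f$. Their $\boldsymbol\mu_0$ is $b(\mu)$ reversed, and reversing $b$ does not change $\rho_b$.

Their theorem is printed for all dominant $\xi$, but the assumptions that $\xi$ has level two and that $j+k\equiv i$ are tacit. For other $\xi$ the multiplicity is zero, while the sum need not be: take $n=2$, $i=1$, $\xi=\Lambda_0+\Lambda_2$ and $\mu=\omega_2$.

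\subsection*{Their Theorem 2.3.3}
Put $\xi=\Lambda_0+\Lambda_i-\sum_r\eta_r\alpha_r$. Their hypothesis $\boldsymbol\eta'=\boldsymbol e_j+\boldsymbol e_k$ says that $\xi=\Lambda_j+\Lambda_k-\eta_0\delta$, which forces $j+k\equiv i$. Their $\tau_i^n(\boldsymbol\eta)$ is the middle term of Theorem~\ref{main}, with $D=\eta_0$.

They sum over pairs $(\boldsymbol m,\boldsymbol p)\in\{1,2\}^n\times\Z^n$ such that $a=2\boldsymbol p+\boldsymbol m$ lies in $P^+$. Put $a_N=0$, $s=N-\#\{r:m_r=1\}$ and $\res(\boldsymbol p)\equiv-\sum_r p_r$. Such a pair lies in their set $\Gamma_{j,k}$ when
\[
(s,\res(\boldsymbol p)+1)\equiv(|j-k|,\max\{j,k\})\quad\text{or}\quad(-|j-k|,\min\{j,k\}).
\]
(If $|j-k|=N/2$, the two cases of their definition have the same $s$, and both must be allowed.) Equivalently,
\[
\{\res(\boldsymbol p)+1,\ \res(\boldsymbol p)+1-s\}\equiv\{j,k\}.
\]
Since $p_r=\lceil a_r/2\rceil-1$, the two residues on the left are $-\sum_r\lceil a_r/2\rceil$ and $-\sum_r\lfloor a_r/2\rfloor$. So the condition is $\kappa(-a)\equiv\{j,k\}$. By \eqref{orbit}, the map $a\mapsto\mu=-w_\circ a$ is then a bijection from $\Gamma_{j,k}$ to $\Gamma$.

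Their quadratic form is $\|a\|^2=\|\mu\|^2$, so their $f_{i,\boldsymbol\eta}(a)$ is our $f(\mu)$. Their vector $\boldsymbol b(\boldsymbol m,\boldsymbol p)$ is $b(a)$, which is $b(\mu)$ reversed. Their sum therefore agrees with ours term by term.

\begin{thebibliography}{99}

\bibitem{AH} S. Al Harbat, \emph{Canonical reduced expression for elements of affine Coxeter groups, Part I: Type $\tilde A_n$}, arXiv:2105.07417.

\bibitem{An} G. E. Andrews, \emph{The Theory of Partitions}, Cambridge University Press, 1998.

\bibitem{BCSW} R. Biswal, V. Chari, P. Shereen and J. Wand, \emph{Macdonald polynomials and level two Demazure modules for affine $\mathfrak{sl}_{n+1}$}, J. Algebra \textbf{575} (2021), 159--191.

\bibitem{DJKMO} E. Date, M. Jimbo, A. Kuniba, T. Miwa and M. Okado, \emph{Paths, Maya diagrams and representations of $\widehat{\mathfrak{sl}}(r,\mathbb C)$}, Adv. Stud. Pure Math. \textbf{19} (1989), 149--191.

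\bibitem{EM} L. Estivalez and A. Moura, \emph{Tensor product decompositions, limits in excellent filtrations, affine Weyl group orbits, and tableaux counting}, arXiv:2510.04697.

\bibitem{FLOTW} O. Foda, B. Leclerc, M. Okado, J.-Y. Thibon and T. A. Welsh, \emph{RSOS models and Jantzen--Seitz representations of Hecke algebras at roots of unity}, arXiv:q-alg/9701020.

\bibitem{FOW} O. Foda, M. Okado and S. O. Warnaar, \emph{A proof of polynomial identities of type $\widehat{sl(n)}_1\otimes\widehat{sl(n)}_1/\widehat{sl(n)}_2$}, J. Math. Phys. \textbf{37} (1996), 965--986.

\bibitem{JM} D. Jakeli\'c and A. Moura, \emph{Limits of multiplicities in excellent filtrations and tensor product decompositions for affine Kac--Moody algebras}, Algebr. Represent. Theory \textbf{21} (2018), 239--258.

\bibitem{JMMO} M. Jimbo, K. C. Misra, T. Miwa and M. Okado, \emph{Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$}, Comm. Math. Phys. \textbf{136} (1991), 543--566.

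\bibitem{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KR} D. Kus and V. Rappel, \emph{Pieri formulas, higher level Demazure crystals and numerical multiplicities of excellent filtrations}, J. Comb. Algebra (2025), doi:10.4171/jca/108.

\bibitem{LP} J. Lepowsky and M. Primc, \emph{Structure of the Standard Modules for the Affine Lie Algebra $A_1^{(1)}$}, Contemp. Math. \textbf{46}, Amer. Math. Soc., 1985.

\bibitem{Li} P. Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. \textbf{142} (1995), 499--525.

\bibitem{MW} K. C. Misra and E. A. Wilson, \emph{Tensor product decomposition of $\widehat{\mathfrak{sl}}(n)$ modules and identities}, Contemp. Math. \textbf{627} (2014), 131--144.

\bibitem{St} J. R. Stembridge, \emph{Combinatorial models for Weyl characters}, Adv. Math. \textbf{168} (2002), 96--131.

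\end{thebibliography}

\end{document}
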